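\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{Thm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\divg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\title{Local index theory for families of first-order operators:\\ a converse to Bismut's theorem}
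\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the first-order elliptic operators that satisfy the local families index theorem. Provided that the grading lies in the algebra generated by the symbol, a geometric operator has a natural superconnection whose Chern character form converges as time approaches zero if and only if its symbol satisfies Cartan's homotopy formula. In that case we construct the superconnection and show that the pointwise limit is the Atiyah--Singer integrand. This extends Bismut's theorem to operators that are not of Dirac type. The condition is also necessary for first-order elliptic operators that are not geometric, so convergence of the Chern character forces a Riemannian metric and a Clifford module structure. In particular, the local families index theorem fails for the Rarita--Schwinger operator and for all higher Dirac operators except the classical one, although each of them satisfies the local index theorem.
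\end{abstract}

\section{Introduction}

The heat equation gives two refinements of the Atiyah--Singer index theorem. The local index theorem of Patodi and Gilkey, see \cite{ABP,Gilkey}, identifies the small time limit of the pointwise heat supertrace of a Dirac operator with a Chern--Weil form. Bismut's local families index theorem \cite{Bismut} does the same for a family of Dirac operators on the fibers of a bundle $\pi\colon M\to B$. Following a proposal of Quillen \cite{Quillen}, Bismut represents the Chern character of the index bundle by the forms $\Str\exp(-\bB_t^2)$, where
\[
\bB_t=\sqrt t\,D+\nabla^\pi-\frac{c(T)}{4\sqrt t}
\]
and $T$ is the curvature of a horizontal distribution. He proves that these forms converge as $t\searrow0$. This convergence is the basis of the Bismut--Freed anomaly formula \cite{BF} and of the theory of eta forms. The relation of the last term of $\bB_t$ to equivariant cohomology is explained in \cite{BismutLoc}. Getzler's rescaling \cite{Getzler} gives a proof of both theorems, see \cite{BGV}.

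The first theorem does not depend on Clifford multiplication. Using Gilkey's invariance theory, Richtsfeld \cite{R} proved it for all chiral geometric operators. These include the Rarita--Schwinger operator and the higher Dirac operators of Bure\v s \cite{Bures}, whose squares are not of Laplace type. We ask whether the second theorem is equally general.

For an arbitrary elliptic family, the Chern character form has an asymptotic expansion whose constant term represents the Chern character of the index, see Scott \cite{Scott} and Mickelsson and Paycha \cite{MP}. In general this expansion has divergent terms. The convergence theorems known to us keep the symbol of a Dirac operator and change its terms of order zero, as in Bismut's theorem for closed three-forms \cite{BismutNK} and Kahle's families theorem for Dirac operators coupled to superconnections \cite{Kahle}. Habib and Paycha \cite{HP} study which geometric operators on spinors and forms admit a Getzler rescaling. We know of no earlier result deciding, for a symbol that is not of Dirac type, whether some superconnection makes the divergent terms disappear.

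The answer turns out to be an algebraic condition on the symbol $\sigma$. We say that $\sigma$ satisfies \emph{Cartan's formula} if for every vector $\tau$ there is an endomorphism $\iota(\tau)$ with
\[
\sigma(\xi)\,\iota(\tau)+\iota(\tau)\,\sigma(\xi)=\xi(\tau)\qquad\text{for all covectors }\xi .
\]
This means $D\iota(X)+\iota(X)D=\nabla_X$ up to terms of order zero, in analogy with $d\iota_X+\iota_Xd=\mathcal L_X$. We call $\sigma$ \emph{reduced} if the grading is a noncommutative polynomial in the $\sigma(\xi)$. This excludes cancellation between summands of opposite parity. It holds for all irreducible symbols and for all higher Dirac operators. A \emph{natural superconnection} may contain any polynomial expressions in the curvature tensors of the family and their derivatives, and differential operators of any order (Definition \ref{def:natural}). It is always rescaled as in \cite{Bismut}.

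\begin{Thm}
Let $\sigma$ be a reduced geometric symbol in even dimension $n$, and let $D$ be the associated operator. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a natural superconnection $\bA$ for $D$ such that $\Str\exp(-\bA_t^2)$ stays bounded as $t\searrow0$ for every geometric family.
\item[(ii)] There is a natural superconnection $\bA$ for $D$ such that, for every geometric family,
\[
\lim_{t\searrow0}\str\exp(-\bA_t^2)(x,x)\,\mathrm{dvol}
=(2\pi i)^{-n/2}\Big[\hat A(R)\,\frac{\ch V^+-\ch V^-}{\ch\Sigma^+-\ch\Sigma^-}(R)\,\ch(F^E)\Big]^{\mathrm{top}}.
\]
\item[(iii)] The symbol $\sigma$ satisfies Cartan's formula.
\item[(iv)] The operator $D$ is a direct sum of operators $\kappa(D_W+D')$. Here $\kappa>0$, the operator $D_W$ is the Dirac operator twisted with a graded representation $W$ of $\mathrm{Spin}(n)$, and $D'$ is associated with an equivariant linear map from $\R^n$ to the odd skew-adjoint endomorphisms of $W$.
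\end{enumerate}
\end{Thm}

The notation is explained in Sections \ref{sec:symbols} and \ref{sec:families}. If $B$ is a point, the right-hand side in (ii) is the integrand of \cite{R}. The implication (iv)$\Rightarrow$(ii) holds without the assumption that $\sigma$ is reduced, and Bismut's theorem is the case $D'=0$. The operator $D'$ has order one and need not be elliptic or small.

The implication (i)$\Rightarrow$(iii) is a converse to Bismut's theorem. We prove it for arbitrary first-order elliptic operators on a closed manifold, with no naturality assumption on the symbol (Theorem \ref{thm:converse}). For irreducible symbols this more general statement is also sharp (Corollary \ref{cor:general}).

As a consequence, no natural superconnection satisfies the local families index theorem for the Rarita--Schwinger operator, or for any higher Dirac operator except the classical one (Corollary \ref{cor:RS}). On the other hand, the theorem does hold for an operator, not of Dirac type, whose index density is the gravitino anomaly polynomial (Example \ref{ex:gravitino}).

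The proof of the converse goes as follows. On a product $Z\times\R^p$, the curvature of the horizontal distribution and that of the twisting bundle can be chosen freely at one point of the base. This makes the most singular heat coefficients into a generating function for the integrals
\[
\int e^{s\xi(\tau)}\str\big(e^{-r_0L_s(\xi)}\sigma(u_1)e^{-r_1L_s(\xi)}\cdots\sigma(u_N)e^{-r_NL_s(\xi)}\big)\,d\xi ,
\]
where $L_s(\xi)$ is the square of a Hermitian matrix depending linearly on $(\xi,s)$. Boundedness of the Chern character forces these to be polynomials in $s$. Since $\sigma$ is reduced, the supertrace can be replaced by a trace, and positivity becomes available. We continue one of the times $r_i$ to a negative value and let $s\to\infty$. This shows that the lowest eigenspace of $L_1$ at a suitable covector is invariant under $\sigma$, and that Cartan's formula holds on it.

Section \ref{sec:symbols} describes the symbols that satisfy Cartan's formula. Section \ref{sec:families} introduces natural superconnections. The converse is proved in Section \ref{sec:heat}. In Section \ref{sec:index} we construct the superconnection, identify the limit and discuss the Rarita--Schwinger operator.

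\section{Cartan symbols}\label{sec:symbols}

\subsection{Symbols and their properties}

Let $U$ be a real vector space of dimension $n$ and let $V=V^+\oplus V^-$ be a graded Hermitian space with grading operator $\varepsilon$. A \emph{symbol} is a linear map $\sigma\colon U^*\to\End(V)$ with odd skew-adjoint values such that $\sigma(\xi)$ is invertible for $\xi\ne0$. We put $H=i\sigma$, so that $H(\xi)$ is Hermitian. We write $\cA$ for the unital $*$-algebra generated by the $H(\xi)$, and $\{\cdot,\cdot\}$ for the anticommutator.

\begin{defin}
The symbol $\sigma$ is \emph{reduced} if $\varepsilon\in\cA$, and \emph{irreducible} if $\cA=\End(V)$. It is a \emph{Cartan symbol} if for every $\tau\in U$ there is $C(\tau)\in\End(V)$ with
\begin{equation}\label{eq:cartan}
\{C(\tau),H(\xi)\}=\xi(\tau)\qquad\text{for all }\xi\in U^*.
\end{equation}
\end{defin}

\begin{rmk}
By the bicommutant theorem, $\sigma$ is reduced if and only if no nonzero odd endomorphism commutes with it. Some hypothesis of this kind is needed in the Main Theorem. The sum of any superconnection and its copy with the opposite grading has vanishing Chern character form.
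\end{rmk}

Let $n$ be even and $G_n\in\{\mathrm{SO}(n),\mathrm{Spin}(n)\}$. A symbol on $U=\R^n$ is \emph{geometric} if $V^\pm$ are unitary representations of $G_n$ and $\sigma$ is equivariant. The \emph{chiral} geometric symbols of \cite{R} are those for which the action extends to $\mathrm O(n)$ or $\mathrm{Pin}(n)$, with $\sigma$ still equivariant and with reflections interchanging $V^+$ and $V^-$. We denote by $\Sigma=\Sigma^+\oplus\Sigma^-$ the spinor module and by $c$ Clifford multiplication, with $c(\xi)^2=-|\xi|^2$.

\begin{prop}\label{prop:structure}
A symbol $\sigma$ is a Cartan symbol if and only if $V$ is an orthogonal sum of graded $\sigma$-invariant subspaces $V_k$ on which
\[
\sigma=c_k+\sigma_k',\qquad \{c_k(\xi),\sigma'_k(\eta)\}=0\quad\text{for all }\xi,\eta,
\]
where $c_k$ is an odd skew-adjoint Clifford multiplication for a Euclidean metric $g_k$ on $U^*$. If $\sigma$ is geometric, these data can be chosen $G_n$-invariant, with $g_k$ a multiple of the standard metric.
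\end{prop}

\begin{proof}
Given such a decomposition, $C(\tau)=\frac i2c_k(g_k^{-1}\tau)$ solves \eqref{eq:cartan} on $V_k$.

Conversely, assume \eqref{eq:cartan}. The Hilbert--Schmidt projection $\End(V)\to\cA$ is a unital map of $\cA$-bimodules, so it preserves \eqref{eq:cartan}. So do the maps $C\mapsto C^*$ and $C\mapsto-\varepsilon C\varepsilon$. We may therefore take $C(\tau)$ to be an odd Hermitian element of $\cA$.

Such a solution is unique. Indeed, the difference $X$ of two solutions anticommutes with every $H(\xi)$ and is a linear combination of words of odd length in the $H(\xi)$. Hence $X^2=-X^2$, and $X=0$ because $X$ is Hermitian. In particular, $C$ is linear in $\tau$.

The even Hermitian element $q(\tau,\tau')=\frac12\{C(\tau),C(\tau')\}$ of $\cA$ commutes with every $H(\xi)$ by \eqref{eq:cartan}, so it is central. If $C(\tau)v=0$, then \eqref{eq:cartan} gives $\xi(\tau)|v|^2=0$ for all $\xi$. Thus $q(\tau,\tau)$ is positive definite for $\tau\neq0$. Let $V_k$ be the joint eigenspaces of the $q(\tau,\tau')$. On $V_k$, the form $q$ is a Euclidean metric $q_k$ on $U$. Put $g_k=\frac14q_k^{-1}$ and $\gamma(\xi)=\frac12C(q_k^{-1}\xi)$. Then
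\[
\{\gamma(\xi),\gamma(\eta)\}=2g_k(\xi,\eta)=\{\gamma(\xi),H(\eta)\},
\]
so $c_k=-i\gamma$ has the required properties.

In the geometric case, uniqueness makes $C$ equivariant. The connected group $G_n$ fixes the minimal central idempotents of $\cA$, and hence its center. So the $V_k$ and $q_k$ are invariant.
\end{proof}

In the geometric case we can thus write $V_k=\Sigma\hot W_k$ with a graded representation $W_k$ of $\mathrm{Spin}(n)$. On $V_k$ the symbol is a positive multiple of $c\hot1+1\hot\sigma'$, with $\sigma'$ equivariant. This proves the equivalence of (iii) and (iv) in the Main Theorem.

\begin{prop}\label{prop:irreducible}
Let $\sigma$ be a geometric symbol such that $V^+$ and $V^-$ are irreducible and inequivalent representations. Then $\sigma$ is reduced. If $n\ge4$ and $\sigma$ is a Cartan symbol, then up to the grading it is a multiple of Clifford multiplication on $\Sigma$.
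\end{prop}

\begin{proof}
By Schur's lemma, the $G_n$-invariant endomorphisms of $V$ are spanned by $1$ and $\varepsilon$. The center of $\cA$ consists of invariant elements and $\varepsilon$ does not commute with $\sigma$. So $\cA$ is a full matrix algebra. Conjugation by $\varepsilon$ is therefore implemented on $\cA$ by some $\varepsilon_0\in\cA$ with $\varepsilon_0^2=1$, unique up to sign. As $G_n$ is connected, $\varepsilon_0$ is invariant. It anticommutes with $\sigma$, and hence $\varepsilon_0=\pm\varepsilon$.

Let $\sigma$ be a Cartan symbol. By Proposition \ref{prop:structure} and irreducibility, $V=\Sigma\hot W$ with $W$ purely even or purely odd, so that $\sigma'=0$. Let $\rho$ be the action of $\mathfrak{so}(n)$ on $W$. The invariant endomorphism $\sum_{i<j}c(e_i)c(e_j)\otimes\rho(e_i\wedge e_j)$ is scalar on $V^+$ and on $V^-$. It is also traceless on both, since $c(e_i)c(e_j)$ is traceless on $\Sigma^\pm$ for $n\ge4$. So it vanishes. The $c(e_i)c(e_j)$ are linearly independent, whence $\rho=0$ and $\dim W=1$.
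\end{proof}

\subsection{Examples}

\begin{example}\label{ex:higher}
Let $\lambda=(\lambda_1,\dots,\lambda_{n/2})$ be a dominant weight with last entry $\frac12$, and let $\bar\lambda$ be obtained by changing the sign of that entry. The higher Dirac operator $D_\lambda$ acts on $V^+=V_\lambda$ and $V^-=V_{\bar\lambda}$, see \cite[Section 3]{R}. By Proposition \ref{prop:irreducible} its symbol is reduced, and it is a Cartan symbol only for $\lambda=(\frac12,\dots,\frac12)$. The Rarita--Schwinger operator belongs to $\lambda=(\frac32,\frac12,\dots,\frac12)$.
\end{example}

\begin{example}\label{ex:gravitino}
Let $D_\Sigma$ be the Dirac operator and $D_{TZ}$ its twist with the tangent bundle of a spin manifold $Z$. Consider
\[
D=\begin{pmatrix}D_{TZ}&\nabla\\ \nabla^*&-D_\Sigma\end{pmatrix}
\quad\text{on}\quad(\Sigma Z\otimes T^*Z)\oplus\Sigma Z,
\]
where the second summand has the opposite grading. The diagonal part of the symbol is a Clifford multiplication and anticommutes with the off-diagonal part. So this is a Cartan symbol, with $W^+=\C^n$ and $W^-=\C$.

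We have $H(\xi)^2-|\xi|^2=\xi\xi^{T}\oplus|\xi|^2$ on $W$, so $D$ is not of Dirac type. The product of two such elements for orthonormal covectors is the projection onto $W^-$. Hence $\cA$ contains the diagonal part of $\sigma$, and then also $\varepsilon$. Thus $\sigma$ is reduced. Its index density is $\hat A\cdot(\ch T_\C Z-1)$, the anomaly polynomial of the gravitino \cite{AW}.
\end{example}

\section{Families of geometric operators}\label{sec:families}

We use the conventions of \cite[Chapters 9 and 10]{BGV}. In particular, characteristic forms carry no powers of $2\pi i$. A \emph{geometric family} consists of
\begin{itemize}
\item a fiber bundle $\pi\colon M\to B$ with closed $n$-dimensional fibers,
\item a $G_n$-structure on the vertical tangent bundle $TZ$, inducing a metric $g$,
\item a horizontal distribution, and
\item a Hermitian bundle $E\to M$ with a unitary connection of curvature $F^E$.
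\end{itemize}
These data determine a metric connection $\nabla^{TZ}$ on $TZ\to M$, with curvature $R$. For a vector field $f$ on $B$ with horizontal lift $f^H$, put $S(f)=\frac12g^{-1}\mathcal L_{f^H}g$. Let $T(f,f')$ be minus the vertical part of $[f^H,f'^H]$.

A geometric symbol defines a family of operators $D^E=\sum_j\sigma(e^j)\nabla_{e_j}$ on $VZ\otimes E$, where $VZ$ is the bundle associated with $V$. The bundle over $B$ of fiberwise sections carries the unitary connection $\nabla^\pi_f=\nabla_{f^H}+\frac12\tr S(f)$. For a superconnection $\bA=\sum_k\bA_{[k]}$ with $\bA_{[0]}=D^E$ we set
\[
\bA_t=\sum_kt^{(1-k)/2}\bA_{[k]},\qquad \ch(\bA_t)=\Str\exp(-\bA_t^2).
\]
The form $\ch(\bA_t)$ is obtained from $\Str\exp(-t\bA^2)$ by multiplying its component of degree $k$ by $t^{-k/2}$. It is the fiber integral of $\str\exp(-\bA_t^2)(x,x)\,\mathrm{dvol}$. For a form on $M$, the superscript $\mathrm{top}$ denotes its component of vertical degree $n$.

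\begin{defin}\label{def:natural}
A \emph{natural superconnection} for $D$ assigns to each geometric family a superconnection
\[
\bA=D^E+\nabla^\pi+\sum_{k\ge1}A_k .
\]
Here $A_k$ is a $k$-form on $B$ with values in vertical differential operators. It is given by a universal $G_n$-equivariant polynomial expression in $S$, $T$, $R$, $F^E$, their iterated covariant derivatives, and the vertical covariant derivative on sections, with all horizontal arguments alternated. We require $A_2$ to be formally skew-adjoint, as it is for every unitary superconnection.

We say that $\bA$ is of \emph{Bismut type} if $\bA=D^E+\nabla^\pi+a(S)+b(T)$ for equivariant linear maps $a$ and $b$ with values in $\End(V)$.
\end{defin}

\begin{lemma}\label{lem:homogeneous}
If $\ch(\bA_t)$ is bounded as $t\searrow0$ for some natural superconnection and all geometric families, then the same is true for a natural superconnection of Bismut type.
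\end{lemma}

\begin{proof}
Replace $g$ by $\lambda^{-2}g$. In orthonormal frames, $D^E$ is multiplied by $\lambda$ and $\nabla^\pi$ is unchanged. A monomial in $A_k$ is multiplied by $\lambda^w$, where its weight $w$ is computed as follows. Each vertical derivative and each vertical argument of the two-forms $R$ and $F^E$ has weight $1$. Each factor $T$, differentiated or not, contributes $-1$. Nothing else contributes. Write $A_k=\sum_wA_{k,w}$ accordingly.

Since $T$ has two horizontal arguments, we have $w\ge-k/2$. As $w$ is an integer, it follows that $w+k-1\ge0$. Equality holds only for $(k,w)=(1,0)$ and $(k,w)=(2,-1)$. The corresponding terms have the form $a(S)$ and $b(T)$, and $b$ is skew-adjoint.

The superconnection of $\lambda^{-2}g$ at time $t/\lambda^2$ equals $\bA^\lambda_t$, where
\[
\bA^\lambda=D^E+\nabla^\pi+\sum_{k,w}\lambda^{w+k-1}A_{k,w}.
\]
Duhamel's expansion of $\exp(-(\bA^\lambda_t)^2)$ around $\exp(-t(D^E)^2)$ is finite, because the perturbation has positive form degree. So $\ch(\bA^\lambda_t)$ is a polynomial in $\lambda$ whose degree is bounded independently of $t$. It is bounded as $t\searrow0$ for every $\lambda>0$. By Lagrange interpolation it is also bounded for $\lambda=0$.
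\end{proof}

\section{The heat kernel expansion}\label{sec:heat}

We recall the following from \cite[Sections 1.7 and 1.8]{Gilkey}, see also \cite[Section 4]{R}. Let $P$ be a second-order differential operator on a closed $n$-manifold with positive definite principal symbol. Then
\[
e^{-tP}(z,z)\sim\sum_{k\ge0}t^{(k-n)/2}\Phi_k(P)(z),
\]
locally uniformly in parameters, and $\Phi_k(P)(z)$ is computed by the symbol recursion for the resolvent. Fix the principal symbol at $z$. Then $\Phi_k(P)(z)$ is a polynomial in the other Taylor coefficients of the coefficients of $P$. It is homogeneous of weight $k$, where a coefficient of a term of order $j$ has weight $2-j$ and each derivative adds $1$. We apply this to squares of superconnections, regarded as systems on a single fiber.

\subsection{The test families}

In this section the symbol need not be geometric and $n$ is arbitrary. Let $Z$ be a closed $n$-manifold and $V\to Z$ a graded Hermitian bundle with an even connection. Let $D$ be an odd elliptic first-order operator on $V$ with skew-adjoint symbol $\sigma$. Fix
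\begin{itemize}
\item a linear differential operator $a$ of order at most one from vector fields to even endomorphisms of $V$, and
\item a bundle map $b$ from $TZ$ to the odd skew-adjoint endomorphisms of $V$.
\end{itemize}
A horizontal distribution on $Z\times\R^p\to\R^p$ is spanned by vector fields $\partial/\partial y^\alpha+X_\alpha$ with $X_\alpha$ vertical. For every such distribution and every Hermitian bundle $E\to Z\times\R^p$ with unitary connection, we consider
\begin{equation}\label{eq:test}
\bA=D^E+\sum_\alpha dy^\alpha\big(\nabla_{\partial/\partial y^\alpha+X_\alpha}+a(X_\alpha)\big)+b(T).
\end{equation}

If $D$ is geometric and the metric on $Z$ does not depend on $y$, every natural superconnection of Bismut type has this form. Indeed, $S(\partial/\partial y^\alpha)$ is then the symmetric part of $\nabla X_\alpha$. Moreover, $\nabla^{TZ}$ differs from the pullback connection in the direction $\partial/\partial y^\alpha$ by minus the skew-symmetric part of $\nabla X_\alpha$.

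\begin{thm}\label{thm:converse}
Suppose that $\ch(\bA_t)$ is bounded as $t\searrow0$ at the point $y=0$, for all $p$, all horizontal distributions and all $E$. If $\sigma$ is reduced at $z\in Z$, then it is a Cartan symbol at $z$.
\end{thm}

Assume the boundedness hypothesis for the rest of this subsection. Fix $z\in Z$ and $\tau\in T_zZ$. For $\xi\in T_z^*Z$ put
\begin{equation}\label{eq:L}
\beta=-i\,b(\tau),\qquad L_s(\xi)=(H(\xi)+s\beta)^2 .
\end{equation}
The matrix $\beta$ is Hermitian. Let $\theta_1,\dots,\theta_N$ be odd Grassmann variables, where $N\ge1$.

\begin{lemma}\label{lem:generating}
Let $u_1,\dots,u_N\in T_z^*Z$ and $E_1,\dots,E_N,F\in\End(\C^\ell)$. The coefficient of $\theta_1\cdots\theta_N$ in
\begin{equation}\label{eq:Psi}
\int_{T^*_zZ}e^{s\xi(\tau)}\str_{V_z\otimes\C^\ell}\exp\Big(-L_s(\xi)-\sum_i\theta_iH(u_i)\otimes E_i-F\Big)\,d\xi
\end{equation}
is a polynomial in $s$ of degree at most $N-n$. Only twisting bundles of rank $\ell$ are needed for this conclusion.
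\end{lemma}

\begin{proof}
The coefficient is linear in each $E_i$, so we may take $E_i\in\mathfrak u(\ell)$. It is entire in $s$ and $F$, because the integrand has Gaussian decay, locally uniformly in these parameters. Extend $\tau$ to a vector field and the $u_i$ to one-forms on $Z$.

Let $\omega$ be a constant two-form on $\R^p$ and $\Omega$ a constant $\mathfrak u(\ell)$-valued two-form. Choose primitives $\eta$ and $\Lambda$ of $\omega$ and $\Omega$ that vanish at $y=0$. Take
\[
\sum_\alpha dy^\alpha X_\alpha=-\eta\,\tau,\qquad E=\C^\ell,\qquad\nabla^E=d+\sum_{i=1}^Ny^i\,u_i\otimes E_i+\Lambda .
\]
Then $T=\omega\tau$, and at $y=0$ we have
\begin{equation}\label{eq:square}
\bA^2=(D+\omega\,b(\tau))^2-\omega\,(\nabla_\tau+a(\tau))+\sum_idy^i\,\sigma(u_i)\otimes E_i+\Omega .
\end{equation}
We let $\omega$ and the components of $\Omega$ in a basis of $\mathfrak u(\ell)$ be symplectic forms on disjoint blocks of coordinates. These blocks have large dimension and do not contain $y^1,\dots,y^N$. The monomials in these forms are then linearly independent up to any prescribed degree. We may therefore treat $\omega$ and $\Omega$ as commuting variables $s$ and $F$, and $dy^i$ as $\theta_i$.

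Consider a monomial $\theta_1\cdots\theta_N\,s^j\mu(F)$, where $\mu$ has degree $q$. In \eqref{eq:square}, each factor $s$ carries weight at least $1$, and each factor $\theta_i$ or $F$ carries weight $2$. So the monomial occurs in $\Phi_k(\bA^2)$ only if $k\ge j+2N+2q$. In the case of equality, its coefficient involves no derivatives of the coefficients of $\bA^2$, and neither $a$ nor the terms of order zero of $D$. It is then the same as for the constant coefficient operator with full symbol
\[
(H(\xi)+s\,b(\tau))^2-is\,\xi(\tau)+\sum_i\theta_i\sigma(u_i)\otimes E_i+F .
\]
The heat kernel of that operator is given by the Fourier transform. After replacing $s$ by $-is$, we conclude that the supertrace of the coefficient is a nonzero constant times the Taylor coefficient $\Psi_{j,\mu}(z)$ of $\theta_1\cdots\theta_N\,s^j\mu(F)$ in \eqref{eq:Psi}.

The monomial has form degree $N+2j+2q$. Its coefficient in $\ch(\bA_t)$ therefore has an expansion starting with a nonzero multiple of
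\[
t^{(N-n-j)/2}\int_Z\Psi_{j,\mu}.
\]
If $j>N-n$, this integral must vanish. We may multiply $u_1$ by any smooth function, and $\Psi_{j,\mu}$ is pointwise linear in $u_1$. Hence $\Psi_{j,\mu}(z)=0$.
\end{proof}

Let $\Delta_N$ be the simplex of all $r\in[0,1]^{N+1}$ with $r_0+\dots+r_N=1$.

\begin{lemma}\label{lem:correlators}
For all $r\in\Delta_N$ and $u_1,\dots,u_N\in T^*_zZ$, the function
\[
\Gamma(s,r)=\int e^{s\xi(\tau)}\str\big(e^{-r_0L_s(\xi)}H(u_1)e^{-r_1L_s(\xi)}\cdots H(u_N)e^{-r_NL_s(\xi)}\big)\,d\xi
\]
is a polynomial in $s\in\R$ of degree at most $N$.
\end{lemma}

\begin{proof}
Let $e_{ij}$, $0\le i,j\le N$, be the matrix units of $\End(\C^{N+1})$. Apply Lemma \ref{lem:generating} with
\[
E_i=e_{i-1,i},\qquad F=\operatorname{diag}(f_0,\dots,f_N)+\zeta\,e_{N0},
\]
and differentiate at $\zeta=0$. By cyclicity of the supertrace, the derivative picks out minus the $(0,N)$-entry of the exponential. By Duhamel's formula, the coefficient of $\theta_1\cdots\theta_N$ in the result is
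\[
\pm\int_{\Delta_N}e^{-\sum_ir_if_i}\,\Gamma(s,r)\,dr .
\]
This is a polynomial in $s$ of degree at most $N$ for all $f\in\R^{N+1}$. Every finite difference of order $N+1$ of $\Gamma$ in $s$ is thus a continuous function of $r$ with vanishing Laplace transform. Hence it is zero.
\end{proof}

\subsection{From polynomial growth to Cartan's formula}

The next proposition involves no grading.

\begin{prop}\label{prop:core}
Let $H\colon U^*\to\End(V)$ be linear with Hermitian values that are invertible for $\xi\neq0$. Let $\beta$ be Hermitian, let $\tau\in U$, and put $L_s(\xi)=(H(\xi)+s\beta)^2$. Suppose there is $d\geq0$ such that
\begin{align*}
I(s)&=\int e^{s\xi(\tau)}\tr e^{-L_s(\xi)}\,d\xi,\\
J_u(s,\rho)&=\int e^{s\xi(\tau)}\tr\big(H(u)e^{-\rho L_s(\xi)}H(u)e^{-(1-\rho)L_s(\xi)}\big)\,d\xi
\end{align*}
are polynomials in $s\in\R$ of degree at most $d$, for all $u\in U^*$ and $\rho\in[0,1]$. Then there is $C\in\End(V)$ with $\{C,H(\xi)\}=\xi(\tau)$ for all $\xi$.
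\end{prop}

\begin{proof}
We use induction on $\dim V$, the case $V=0$ being trivial. Put
\[
K(\xi)=(H(\xi)+\beta)^2-\xi(\tau),
\]
and let $k(\xi)$ be its lowest eigenvalue. The function $k$ is continuous and grows quadratically. For $s>0$, the substitution $\xi\mapsto s\xi$ gives
\[
I(s)=s^n\int\tr e^{-s^2K(\xi)}\,d\xi .
\]
Hence $s^{-2}\log I(s)\to-\min k$ as $s\to\infty$. As $I$ is a positive polynomial, $\min k=0$. So $K(\xi)\ge0$ for all $\xi$, and $V_0=\ker K(\xi_0)$ is nonzero for some $\xi_0$.

We claim that $V_0$ is invariant under every $H(u)$. For fixed $s$, all eigenvalues of $L_s(\xi)$ lie between $c_1|\xi|^2$ and $c_2|\xi|^2$ when $|\xi|$ is large, with constants $c_1,c_2>0$ that depend only on $H$. So there is $\delta>0$, independent of $s$, such that $J_u(s,\rho)$ converges and is holomorphic in $\rho$ for $-2\delta<\operatorname{Re}\rho<1$. Its finite differences of order $d+1$ in $s$ vanish for $\rho\in[0,1)$, and hence also for $\rho=-\delta$. Therefore
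\[
J_u(s,-\delta)=s^n\int\big\|e^{\delta s^2K(\xi)/2}H(u)\,e^{-(1+\delta)s^2K(\xi)/2}\big\|_{HS}^2\,d\xi\qquad(s>0)
\]
has polynomial growth.

Suppose that $H(u)V_0\not\subset V_0$. Let $\mu$ be the smallest positive eigenvalue of $K(\xi_0)$, and choose $0<\nu<\mu/2$ with $\delta(\mu-\nu)>(1+\delta)\nu$. For $\xi$ near $\xi_0$, the spectrum of $K(\xi)$ lies in $[0,\nu]\cup[\mu-\nu,\infty)$. The spectral projection $p(\xi)$ for $[0,\nu]$ is continuous there, so $\|(1-p(\xi))H(u)p(\xi)\|_{HS}$ is bounded below on a neighborhood of $\xi_0$. Expanding in an eigenbasis of $K(\xi)$, we obtain
\[
J_u(s,-\delta)\ge\text{const}\cdot s^n\exp\big(s^2(\delta(\mu-\nu)-(1+\delta)\nu)\big)
\]
with a positive constant. This contradiction proves the claim.

The operator $C_0=H(\xi_0)+\beta$ commutes with $K(\xi_0)$. So $V_0$ is invariant under $C_0$ and $\beta$ as well. On $V_0$ we have $C_0^2=\xi_0(\tau)$ and
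\[
0\le K(\xi_0+\eta)=\big(\{C_0,H(\eta)\}-\eta(\tau)\big)+H(\eta)^2\qquad\text{for all }\eta .
\]
The term that is linear in $\eta$ must vanish. Thus $C_0$ solves the required equation on $V_0$.

It also follows that, on $V_0$,
\[
L_s(s\xi_0+\eta)-s\,(s\xi_0+\eta)(\tau)=H(\eta)^2 .
\]
The contributions of $V_0$ to $I$ and $J_u$ are therefore independent of $s$. The orthogonal complement of $V_0$ is invariant under $H$ and $\beta$ and again satisfies the hypothesis, so the induction applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Since $\sigma$ is reduced at $z$, the grading $\varepsilon$ is a linear combination of words in the $H(u)$. The identity is a polynomial without constant term in any invertible $H(u)$, so we can avoid the empty word. Now $\tr X=\str(\varepsilon X)$. Hence $I(s)$ and $J_u(s,\rho)$ are linear combinations of functions $\Gamma(s,r)$ with bounded $N\ge1$, in which the times preceding the letters of these words are zero. By Lemma \ref{lem:correlators}, Proposition \ref{prop:core} applies to \eqref{eq:L} for every $\tau\in T_zZ$.
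\end{proof}

\section{The local families index theorem}\label{sec:index}

\subsection{The superconnection of a Cartan symbol}

Let $\pi\colon M\to B$ have closed oriented fibers of even dimension $n$, a vertical metric and a horizontal distribution. Let $\cE\to M$ be a graded Hermitian Clifford module over $TZ$ with a unitary Clifford connection and Dirac operator $D_\cE$. We write $\End_c(\cE)$ for the endomorphisms that supercommute with Clifford multiplication, and $F\in\Omega^2(M,\End_c(\cE))$ for the twisting curvature. All statements are local on $B$, so we give $B$ a flat metric $g_B$. The indices $a,b$ refer to a frame of $TM$ that is adapted to the splitting, and $i,j$ to its orthonormal vertical part.

We use the following facts from \cite[Sections 10.1--10.4]{BGV}.
\begin{enumerate}
\item[(B1)] As $\nu\to0$, the Levi-Civita connections of $\nu^{-1}g_B\oplus g$ converge to a torsion-free connection $\nabla^0$ on $TM$. It preserves $TZ$ and restricts to $\nabla^{TZ}$.
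\item[(B2)] The bundle $\bE=\pi^*\Lambda T^*B\hot\cE$ is a Clifford module for each of these metrics, with a Clifford connection of twisting curvature $F$. As $\nu\to0$, these structures converge to an action $m$ of $T^*M$ and a connection $\nabla$. Horizontal covectors act by exterior multiplication, and $m$ is parallel. The connection $\nabla$ differs from the product connection by terms quadratic in $m$. On a vertical vector $X$, this difference is a universal real combination of $c(SX)$ and $\langle T,X\rangle$.
\item[(B3)] The Bismut superconnection is $\bB=\sum_am^a\nabla_a=D_\cE+\nabla^\pi-\frac14c(T)$, where $m^a=m(e^a)$. Its square is the sum of the vertical Bochner Laplacian of $\nabla$, a function, and $\frac12\sum m^am^bF(e_a,e_b)$.
\item[(B4)] Fix $x_0\in M$ and write $\cE_{x_0}=\Sigma\hot W$. Use normal coordinates on the fiber through $x_0$, trivialize $\bE$ by radial parallel transport for $\nabla$, and identify the Clifford algebra with the exterior algebra. Vertical operators that are linear over $\Omega(B)$ then act on functions with values in $\Lambda T^*_{x_0}M\hot\End(W)$. Put $(\delta_h\alpha)(x)=\sum_kh^{-k}\alpha(hx)_{[k]}$. An operator $P$ has \emph{Getzler order} at most $k$ if the coefficients of $h^k\delta_hP\delta_h^{-1}$ converge in $C^\infty$ as $h\to0$; the limit is its \emph{model}. Sections of $\End_c(\cE)$ have order at most zero, and their model is their value at $x_0$. The operators $m^a$ and $\nabla_i$ have order at most one. Their models are $e^a\wedge$ and $\Pi_i=\partial_i+\sum_j\Theta_{ij}x^j$, where the matrix of two-forms $\Theta$ is a constant multiple of $R(x_0)$. The model of $\bB^2$ is $L=-\sum_i\Pi_i^2+F(x_0)$.
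\end{enumerate}

Let $\sigma'=\sum_je_j\otimes\sigma'^j$ be a smooth section of $TZ\otimes\End_c(\cE)$ with odd skew-adjoint values. Define
\begin{equation}\label{eq:super}
\mathbb D'=\sum_j\sigma'^j\nabla_j+\tfrac12\divg\sigma',\qquad\bA=\bB+\mathbb D',
\end{equation}
where the divergence is taken along the fibers. The essential point is that $\mathbb D'$ is formed with the connection of (B2), rather than that of $\cE$. The degree zero part of $\bA$ is a self-adjoint operator with symbol $c+\sigma'$. It is elliptic, since $-(c+\sigma')(\xi)^2\ge|\xi|^2$. By (B2), the operator $\mathbb D'$ contributes a real multiple of $\sum_j\sigma'^jc(Se_j)$ in degree one and a real multiple of $\sigma'(T)$ in degree two.

\begin{thm}\label{thm:local}
For the superconnection \eqref{eq:super}, the form $\str\exp(-\bA_t^2)(x,x)\,\mathrm{dvol}$ converges locally uniformly on $M$ as $t\searrow0$. If $\sigma'$ is parallel, the limit is the same as for $\sigma'=0$, namely
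\[
(2\pi i)^{-n/2}\big[\hat A(R)\,\str_We^{-F}\big]^{\mathrm{top}} .
\]
\end{thm}

\begin{proof}
\emph{The square of $\bA$.} The $\sigma'^j$ anticommute with the $m^a$. By (B1) and (B2), the covariant derivative of $\sigma'$ is therefore the same for $\nabla$ and $\nabla^0$ as for the connections of $\cE$ and $TZ$. Let $R^\bE$ be the curvature of $\nabla$. Since $\nabla^0$ is torsion-free and $m$ is parallel,
\[
\{\bB,\mathbb D'\}=\sum_{a,j}m^a(\nabla_a\sigma')^j\nabla_j-\sum_{a,j}\sigma'^jm^aR^\bE(e_a,e_j)+\tfrac12\sum_am^a\nabla_a\divg\sigma' .
\]
For $\nu>0$, the first Bianchi identity gives the usual formula
\[
\sum_am^aR^\bE(e_a,X)=\sum_am^a\big(\tfrac12\mathrm{Ric}(X,e_a)+F(e_a,X)\big).
\]
The Ricci tensor depends only on the connection. By (B1) and (B2), the formula thus persists in the limit $\nu\to0$. Consequently
\begin{equation}\label{eq:anti}
\{\bB,\mathbb D'\}=\sum_{a,j}m^a(\nabla_a\sigma')^j\nabla_j+\sum_am^aY_a
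\end{equation}
with odd sections $Y_a$ of $\End_c(\cE)$. The operator $\mathbb D'$ has Getzler order at most one, with model $P=\sum_j\sigma'^j(x_0)\Pi_j$. So $\bA^2=\bB^2+\{\bB,\mathbb D'\}+\mathbb D'^2$ has Getzler order at most two. Let $L'$ be its model.

\emph{Convergence.} The operators $h^2\delta_h\bA^2\delta_h^{-1}$ and $L'$ all have the same principal symbol $|\xi|^2-\sigma'(\xi)^2$ at $x=0$. It is positive definite. We apply heat coefficients to $1\in\Lambda T^*_{x_0}M\hot\End(W)$. Their homogeneity and their polynomial dependence on the coefficients give
\[
\sum_lh^{k-l}\,\Phi_k(\bA^2)(x_0)_{[l]}=\Phi_k(h^2\delta_h\bA^2\delta_h^{-1})(0)\longrightarrow\Phi_k(L')(0)\qquad(h\to0).
\]
Hence $\Phi_k(\bA^2)(x_0)$ has no component of degree greater than $k$, and its component of degree $k$ is $\Phi_k(L')(0)$.

The supertrace on $\Sigma$ vanishes below vertical degree $n$. The part of $\str\Phi_k(\bA^2)$ of degree $l$ on $B$ thus vanishes for $k<n+l$. This part enters $\str\exp(-\bA_t^2)(x_0,x_0)$ with the factor $t^{(k-n-l)/2}$. So the limit exists, and it is a fixed multiple of $[\str_W\sum_k\Phi_k(L')(0)]^{\mathrm{top}}$.

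The operator $L'$ is the sum of a constant coefficient operator with the above symbol and of terms with nilpotent polynomial coefficients. Duhamel's expansion of $e^{-L'}$ therefore terminates, as does the symbol recursion, and $\sum_k\Phi_k(L')(0)=e^{-L'}(0,0)$. The operator $e^{-L'}$ preserves the Schwartz space. Its kernel is a finite sum of polynomials times Schwartz functions of $x-y$.

\emph{The limit.} Let $\sigma'$ be parallel. Then \eqref{eq:anti} has Getzler order at most one, and $L'=L+P^2$. Moreover,
\[
[\bB^2,\mathbb D']=\Big[\bB,\sum_am^aY_a\Big]=\sum_{a,b}m^bm^a(\nabla_bY)_a-2\sum_iY_i\nabla_i
\]
has Getzler order at most two. Its model in order three is $[L,P]$, which therefore vanishes.

Put $K_r=\exp(-L-r^2P^2)$ for $r\in[0,1]$. These operators have kernels of the type just described, and they commute with $P$. Thus
\[
\frac{d}{dr}K_r=-r\,\{P,PK_r\}.
\]
For the odd operator $N=PK_r$, integration by parts in the second variable of the kernel gives
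\[
\str_W\{P,N\}(x,x)=\sum_j\partial_j\str_W\big(\sigma'^j(x_0)\,N(x,x)\big).
\]
The operators $f(x)\mapsto\exp(\sum_{i,j}\Theta_{ij}x^iv^j)f(x+v)$, for $v\in\R^n$, commute with every $\Pi_i$ and hence with $N$. So $N(x,x)$ is independent of $x$, and the right-hand side is zero.

We conclude that $\str_We^{-L'}(0,0)=\str_We^{-L}(0,0)$. The latter is the expression that occurs for $\sigma'=0$, and Mehler's formula evaluates it as in \cite[Section 10.4]{BGV}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The equivalence of (iii) and (iv) is Proposition \ref{prop:structure}, and (ii) implies (i) by integration along the fibers.

Assume (i). By Lemma \ref{lem:homogeneous} we may take $\bA$ to be of Bismut type. On the products $Z\times\R^p$, with $Z$ a flat torus, it has the form \eqref{eq:test}. Theorem \ref{thm:converse} gives (iii).

Assume (iv), and consider a summand $\kappa(D_W+D')$. Let $\cE$ be the bundle associated with $\Sigma\hot W$, twisted with $E$. The symbol $\sigma'$ of $D'$ is equivariant and hence parallel. Let $\bA$ be given by \eqref{eq:super}. Then $\bA_{\kappa^2}$ is a natural superconnection of Bismut type for $\kappa(D_W+D')$. Its rescaling at time $t$ is $\bA_{\kappa^2t}$, so Theorem \ref{thm:local} computes its limit. Since $\ch V^+-\ch V^-$ is the sum over all summands of $(\ch\Sigma^+-\ch\Sigma^-)(\ch W^+-\ch W^-)$, the limits add up to the form in (ii).
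\end{proof}

\begin{cor}\label{cor:general}
Let $\sigma$ be a smooth symbol on a closed oriented manifold $Z$ of even dimension that is irreducible at every point. The following are equivalent.
\begin{enumerate}
\item[(i)] There are an operator $D$ with symbol $\sigma$ and maps $a$, $b$ such that $\ch(\bA_t)$ converges as $t\searrow0$ for all superconnections \eqref{eq:test}.
\item[(ii)] There are a Riemannian metric on $Z$ and a Clifford multiplication $c$ on $V$ such that $\sigma-c$ anticommutes with $c$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (i). By Theorem \ref{thm:converse}, equation \eqref{eq:cartan} can be solved at every point. As $\cA=\End(V_z)$, its odd Hermitian solution is unique, and hence smooth in $z$. Also $q$ is scalar. The proof of Proposition \ref{prop:structure} now gives (ii).

Assume (ii), and choose a unitary Clifford connection on $V$. On $Z\times\R^p$ we make its pullback compatible with $\nabla^{TZ}$ by subtracting the spin lift of the skew-symmetric part of $\sum_\alpha dy^\alpha\nabla X_\alpha$. With $\sigma'=\sigma-c$, the superconnection \eqref{eq:super} then has the form \eqref{eq:test}, and Theorem \ref{thm:local} applies.
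\end{proof}

\subsection{The Rarita--Schwinger operator}

The Main Theorem, Proposition \ref{prop:irreducible} and Example \ref{ex:higher} give the following characterization of the Dirac operator.

\begin{cor}\label{cor:RS}
Let $n\ge4$ be even, and let $D$ be a geometric operator for which $V^+$ and $V^-$ are irreducible and inequivalent. If $D$ is not a multiple of the classical Dirac operator, then for every natural superconnection there is a geometric family on which $\ch(\bA_t)$ is unbounded as $t\searrow0$. This applies to the Rarita--Schwinger operator and to every higher Dirac operator $D_\lambda$ with $\lambda\ne(\frac12,\dots,\frac12)$.
\end{cor}

The obstruction is easy to see for $b=\kappa\sigma$ with $\kappa\in\R$, which is the direct analogue of Bismut's choice. If $H(\xi)^2$ has the eigenvalues $v^2|\xi|^2$, then $I(s)$ is a positive combination of the functions
\[
\exp\Big(s^2|\tau|^2\Big(\kappa+\frac1{4v^2}\Big)\Big).
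\]
For the Dirac operator this forces Bismut's value $\kappa=-\frac14$. The Rarita--Schwinger operator has both $v=1$ and $v=(n-2)/n$, and no $\kappa$ works for both.

The proof of Theorem \ref{thm:converse} uses twisting bundles of large rank. For this choice of $b$ they are not needed.

\begin{prop}
For the Rarita--Schwinger operator in even dimension $n\geq4$ and any natural superconnection of Bismut type with $b=\kappa\sigma$, the form $\ch(\bA_t)$ is unbounded for a family in which $E$ is a line bundle.
\end{prop}

\begin{proof}
Let $\phi(\xi)$ be the coefficient of $\theta_1\cdots\theta_n$ in $\str\exp(-H(\xi)^2-\sum_i\theta_iH(e^i))$. Let $\phi_0(\xi)=\phi_0(0)e^{-|\xi|^2}$ be the same function for the Dirac symbol. If the assertion were false, Lemma \ref{lem:generating} with $\ell=1$, $N=n$ and $F=0$ would show that $e^{\kappa|\tau|^2}\int e^{\xi(\tau)}\phi(\xi)\,d\xi$ is constant in $\tau$. So $\phi$ would be a multiple of a centered Gaussian.

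Put $\gamma=ic$. The symbol $H(\xi)$ is the compression of $\gamma(\xi)\otimes1$ to the kernel of Clifford contraction in $\Sigma\otimes\R^n$. Let $|\xi|=1$ and $v=(n-2)/n$. The eigenspace of $H(\xi)^2$ for its lowest eigenvalue $v^2$ consists of the vectors
\[
\psi_j=\xi_j\varphi-\tfrac1n\gamma(e^j)\gamma(\xi)\varphi,\qquad\varphi\in\Sigma,
\]
and $|\psi|^2=\frac{n-1}n|\varphi|^2$. We identify it with $\Sigma$. From $\sum_j\gamma(e^j)\gamma(\eta)\gamma(e^j)=(2-n)\gamma(\eta)$ one finds that $H(\eta)$ compresses to $v\gamma(\eta)$ for $\eta=\xi$, and to $v\frac{n+1}{n-1}\gamma(\eta)$ for $\eta\perp\xi$.

Duhamel's formula and dominated convergence now give
\[
\lim_{|\xi|\to\infty}e^{v^2|\xi|^2}\phi(\xi)=v^n\Big(\frac{n+1}{n-1}\Big)^{n-1}\phi_0(0)\ne0 .
\]
If $\phi$ were Gaussian, it would follow that $\int\phi\big/\!\int\phi_0=\big(\frac{n+1}{n-1}\big)^{n-1}$, which is not an integer. But by \cite{Quillen} this quotient is the class of $\sigma$ in $K(\R^n)\cong\mathbb Z$.
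\end{proof}

Finally, we show that the invariance argument of \cite{R} does extend to the first Chern form. For the superconnection below, divergence can therefore occur only in degree at least four.

\begin{prop}
Let $\sigma$ be any chiral geometric symbol and $\bA=D^E+\nabla^\pi$. For every geometric family, the component of $\ch(\bA_t)$ of degree two converges as $t\searrow0$.
\end{prop}

\begin{proof}
Write $D=D^E$. The transgression formula \cite[Chapter 9]{BGV} gives
\[
\frac{d}{dt}\ch(\bA_t)_{[2]}=\frac12\,d\Str\big(D\,[\nabla^\pi,D]\,e^{-tD^2}\big).
\]
Fix a tangent vector $f$ of $B$. By the Codazzi equation, the mixed components of $R$ are linear in the vertical derivative of $S$. So $[\nabla^\pi_f,D]$ is a first-order operator whose coefficients are linear in $S(f)$, its vertical derivative, and $F^E(f^H,\cdot)$.

As in \cite[Section 4]{R}, the supertrace has an expansion $\sum_wt^{(w-n)/2-1}\int_Zp_w$. In normal coordinates and a synchronous frame, $p_w$ is a universal polynomial of weight $w$ in the Taylor coefficients of $g$, of the connection form of $E$, of $S(f)$ and of $F^E(f^H,\cdot)$. Each monomial contains exactly one factor of the last two kinds. By chirality, $p_w$ transforms under $\mathrm O(n)$ with the determinant. By Weyl's theorem, see \cite{ABP}, it is a combination of complete contractions in which $n$ indices are alternated.

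The indices of each Taylor coefficient fall into at most two symmetric groups, so at most two of them can be alternated. The nonconstant coefficients of $g$ and of the connection form have weight at least two. The $j$-th derivatives of $F^E(f^H,\cdot)$ and of $S(f)$ have weights $j+1$ and $j$ respectively, and at most $j+1$ of their indices can be alternated. Hence $p_w\ne0$ implies $n\le w+1$. The total number of indices is congruent modulo $2$ both to $w$ and to $n$, so in fact $w\ge n$.

Thus $\frac d{dt}\ch(\bA_t)_{[2]}=O(t^{-1})$ and $\ch(\bA_t)_{[2]}=O(|\log t|)$. This form has an asymptotic expansion in powers of $t^{1/2}$, which can therefore contain no negative power.
\end{proof}

\begin{rmk}
We have not determined the lowest degree in which the Chern character form of a given higher Dirac operator diverges, nor whether it diverges for trivial $E$. Corollary \ref{cor:RS} concerns natural superconnections with Bismut's rescaling. It does not exclude pseudodifferential or time-dependent counterterms, and the renormalized limits of \cite{Scott,MP} exist in all cases.
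\end{rmk}

\begin{thebibliography}{99}

\bibitem{AW} L. Alvarez-Gaum\'e and E. Witten, Gravitational anomalies, Nuclear Phys. B 234 (1984), 269--330.

\bibitem{ABP} M. Atiyah, R. Bott and V. K. Patodi, On the heat equation and the index theorem, Invent. Math. 19 (1973), 279--330; Errata, Invent. Math. 28 (1975), 277--280.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, Heat Kernels and Dirac Operators, Grundlehren Math. Wiss. 298, Springer, 1992.

\bibitem{Bismut} J.-M. Bismut, The Atiyah--Singer index theorem for families of Dirac operators: two heat equation proofs, Invent. Math. 83 (1986), 91--151.

\bibitem{BismutLoc} J.-M. Bismut, Localization formulas, superconnections, and the index theorem for families, Comm. Math. Phys. 103 (1986), 127--166.

\bibitem{BismutNK} J.-M. Bismut, A local index theorem for non K\"ahler manifolds, Math. Ann. 284 (1989), 681--699.

\bibitem{BF} J.-M. Bismut and D. S. Freed, The analysis of elliptic families I, II, Comm. Math. Phys. 106 (1986), 159--176, and 107 (1986), 103--163.

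\bibitem{Bures} J. Bure\v s, The higher spin Dirac operators, in: Differential Geometry and Applications (Brno, 1998), Masaryk University, 1999.

\bibitem{Getzler} E. Getzler, A short proof of the local Atiyah--Singer index theorem, Topology 25 (1986), 111--117.

\bibitem{Gilkey} P. B. Gilkey, Invariance Theory, the Heat Equation, and the Atiyah--Singer Index Theorem, 2nd ed., CRC Press, 1995.

\bibitem{HP} G. Habib and S. Paycha, A pseudodifferential analytic perspective on Getzler's rescaling, arXiv:2303.04013.

\bibitem{Kahle} A. Kahle, Superconnections and index theory, J. Geom. Phys. 61 (2011), 1601--1624; arXiv:0810.0820.

\bibitem{MP} J. Mickelsson and S. Paycha, Renormalised Chern--Weil forms associated with families of Dirac operators, J. Geom. Phys. 57 (2007); arXiv:math/0607148.

\bibitem{Quillen} D. Quillen, Superconnections and the Chern character, Topology 24 (1985), 89--95.

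\bibitem{R} A. Richtsfeld, Local index theory for geometric first-order differential operators, arXiv:2402.04430.

\bibitem{Scott} S. Scott, Zeta forms and the local family index theorem, Trans. Amer. Math. Soc. 359 (2007), 1925--1957; arXiv:math/0406294.

\end{thebibliography}

\end{document}
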